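\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{onebis}{Theorem 1 bis}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\fg{\mathfrak g}\def\ft{\mathfrak t}\def\fa{\mathfrak a}
\def\cO{\mathcal O}\def\cG{\mathcal G}\def\cK{\mathcal K}
\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\RR{\mathbb R}
\def\SS{\mathbb S}\def\VV{\mathbb V}
\def\tr{\operatorname{tr}}\def\End{\operatorname{End}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title{Effective quantum motives and a converse to quantum Satake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golyshev and Manivel asked when a Schur power of the quantum connection of a Fano manifold $F$ is again the quantum connection of a Fano manifold. We study the equivariant form of this question, for any torus acting on $F$ with finitely many fixed points. Apart from $F$ itself and its dual, only exterior powers can occur, and only when $F$ has the Betti numbers of a projective space. This settles the question for $F=\PP^n$. We also prove a converse to the quantum Satake theorem. The differential Galois group of the equivariant quantum connection of any Fano manifold has rank at least that of the torus. If equality holds and the connection is irreducible, then the representation is minuscule and the manifold is a Hermitian symmetric space. In particular, an equivariant Frenkel--Gross connection in an irreducible representation comes from a Fano manifold if and only if the representation is minuscule.
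\end{abstract}

\maketitle

\section{Motivations}

\subsection{Quantum Satake.}
The cohomology of a minuscule flag variety is a representation of a simple Lie algebra. Golyshev and Manivel \cite{GM} showed that quantum multiplication by the hyperplane class is the action of Kostant's cyclic element. Thus the quantum connection of a Grassmannian is an exterior power of that of a projective space (see also \cite{BCK}), and that of a spinor variety is a half-spin representation of that of a quadric. Lam and Templier \cite{LT} proved the equivariant version in all types and identified these connections with the rigid connections of Frenkel and Gross \cite{FG}.

\subsection{Effectivity.}
In \cite[\S1]{GM} these identities are placed in a Tannakian picture. Quantum connections generate a tensor category of quantum motives, and a motive is called effective if it comes from a single Fano manifold. Problem 1.5 of that paper asks for a criterion of effectivity. Behind it lies the hope that cellular varieties can be classified through representations.

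Two questions result. Which tensor operations preserve effectivity? Which varieties have a Tannakian group as small as the one in the Satake correspondence? We address both for varieties whose cells come from a torus action, keeping the equivariant parameters in the connection. The minuscule condition then appears as a conclusion, as it does in Deligne's theorem on the Hodge structures of abelian varieties \cite{De}.

\subsection{Earlier work and methods.}
Our main tool is the shift operators, which originate in \cite{Se,OP,BMO} and which we use in the form given by Iritani \cite{Ir}. We read the tangent weights of a variety from the zeros and poles of these operators. On the representation-theoretic side, similar operators form the dynamical Weyl group, related to geometric Satake in \cite{GR}.

We combine this with the Libgober--Wood identity \cite{LW}, whose use for torus actions goes back to work such as \cite{GHS}, and with the count of fixed points of a semifree action \cite{TW}. Homogeneous spaces have been recognized from fixed point data in \cite{BWW}, assuming that a semisimple group acts, and from special $\CC^*$-actions in \cite{OS}. Here the group has to be constructed.

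\subsection{Problem.}
Do the same results hold without equivariant parameters? Our proofs need these parameters, so the non-equivariant form of \cite[Problem 1.5]{GM} remains open. We also do not decide whether exterior powers can be effective for an odd quadric, or for another Fano manifold $F\neq\PP^n$ with the Betti numbers of $\PP^n$.

\section{Statement of the main theorems}

\subsection{The equivariant connection.}
Let $T$ be a complex torus with Lie algebra $\ft$. Put $A=\CC[\ft]$ and $K=\CC(\ft)$. Characters of $T$ are viewed as linear forms on $\ft$. Let $T$ act on a Fano manifold $X$, and let $c_1\in H^2_T(X)$ be the equivariant first Chern class of $T_X$. Give a curve class $\beta$ the weight $q^{c_1\cdot\beta}$. The \emph{equivariant quantum connection} is
$$M_X=H^{ev}_T(X)\otimes\CC[q,q^{-1}],\qquad \nabla=q\partial_q+c_1\star .$$
It is a free $A[q^{\pm1}]$-module with connection. A connection over $K(q)$ is \emph{effective} if, after a substitution $q\mapsto cq$ with $c\in\CC^*$, it is isomorphic to $M_X\otimes K(q)$ for some Fano $T$-manifold $X$. We then say that $X$ \emph{realizes} it. The isomorphism need not respect any grading, pairing or product.

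\subsection{Schur powers.}
Let $F$ be a Fano $T$-manifold of dimension $n\geq1$ with finitely many fixed points, say $N$. The torus may be one-dimensional. Let $\pi$ be a nonempty partition with fewer than $N$ rows. The partitions $(1)$ and $(1^{N-1})$ give $M_F$ and, up to a twist, its dual.

\begin{theo}\label{schur}
Suppose that $\pi\neq(1),(1^{N-1})$. If $S^\pi M_F$ is effective, then $\pi$ is a column and $F$ has the Betti numbers of $\PP^n$. For $F=\PP^n$, the connection $S^\pi M_F$ is effective if and only if $\pi$ is a column.
\end{theo}

The obstruction is explicit. Let $\nu_1\geq\dots\geq\nu_N$ be the integers $n-2i$, each repeated $b_{2i}(F)$ times. Let $C(\pi)=(\pi,\pi+2\rho)$ be the Casimir eigenvalue of $\mathfrak{sl}_N$ on $S^\pi\CC^N$.

\begin{onebis}
If $X$ realizes $S^\pi M_F$, then
$$\dim X=\sum_i\pi_i\nu_i\qquad\text{and}\qquad \dim X=n\,\frac{C(\pi)}{C(1)}.$$
\end{onebis}

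For $\Lambda^kM_{\PP^{N-1}}$ both formulas give $k(N-k)$. For $S^2M_{\PP^1}$ they give $2$ and $8/3$.

\subsection{The quantum Galois group.}
Let $\cG_X$ be the differential Galois group of $M_X$ over $\overline K(q)$. Its rank is the dimension of a maximal torus. Call an irreducible representation of a semisimple Lie algebra \emph{minuscule} if its weights form a single Weyl orbit.

\begin{theo}\label{converse}
Let $T$ act effectively on a Fano manifold $X$. Then $\cG_X$ is connected and $\operatorname{rank}\cG_X\geq\dim T$. Suppose that equality holds and that $M_X\otimes\overline K(q)$ is irreducible. Then:
\begin{enumerate}
\item $\cG_X$ is semisimple and acts by a minuscule representation;
\item $X$ is a Hermitian symmetric space of compact type.
\end{enumerate}
Every minuscule flag variety $G/P$, with the action of a maximal torus of the adjoint group, satisfies these hypotheses.
\end{theo}

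Nothing is assumed here about the fixed points of $T$ or the shape of the connection. The theorem shows in particular that $E_8$, $F_4$ and $G_2$ never occur in the irreducible case of equality.

\subsection{Frenkel--Gross connections.}
Let $\fg$ be simple, with Cartan subalgebra $\ft$, Coxeter number $h$ and highest root $\psi$. Let $x_Q=\sum_iE_{-\alpha_i}+QE_\psi$ be the cyclic element, and let $a$ be the generic point of $\ft$. For a nontrivial irreducible $\fg$-module $V$ put
$$\cK_V=\big(V\otimes K(q),\ q\partial_q+h(a+x_{q^h})\big).$$
By \cite{LT}, if $V$ is minuscule then $\cK_V$ is realized by the corresponding flag variety. In type $A$ this says that $\Lambda^kM_{\PP^{N-1}}$ is realized by $G(k,N)$.

\begin{coro}\label{fg}
The connection $\cK_V$ is effective if and only if $V$ is minuscule. If $\fg$ is simply laced, the minuscule flag variety is then the only Fano manifold realizing it.
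\end{coro}

\section{Shift operators and tangent weights}

\subsection{The formal solution.}\label{formal}
Put $\VV=H^{ev}_T(X)\otimes_AK=H^{ev}(X^T)\otimes K$. The residue of $\nabla$ at $q=0$ is $c_1\cup$. On a fixed component $Z$ it is the sum of a character $\mu_Z$ and of multiplication by the ample class $c_1(X)|_Z$. So the residue is semisimple if and only if $X^T$ is finite.

The differences of its eigenvalues are linear forms, hence never nonzero integers. Therefore there is a unique $\Phi\in GL(\VV[[q]])$ with
$$\Phi\equiv1\pmod q,\qquad \Phi^{-1}\nabla\Phi=q\partial_q+c_1\cup.$$
For the same reason, a formal morphism between two such constant connections is constant in $q$.

For the rest of this section $X^T$ is finite. We use the basis $(e_p)$ of $\VV$ given by the idempotents of the fixed points. The residue is $D=\operatorname{diag}(\mu_p)$, where $\mu_p$ is the sum of the tangent weights at $p$.

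\subsection{Shift operators.}
For a cocharacter $\kappa$, put $(\sigma f)(a)=f(a-\kappa)$. We use the following result of Iritani \cite[Definition 3.13, Theorem 3.14, Corollary 3.16]{Ir}, specialized at $z=1$ and multiplied by a power of $q$. \emph{There is a $\sigma$-semilinear automorphism $\SS$ of $M_X$ such that}
\begin{equation}\label{shift}
\Phi^{-1}\SS\,\Phi=q^{-D(\kappa)}\Delta\,\sigma,\qquad
\Delta=\operatorname{diag}(\Delta_p),\qquad
\Delta_p=\prod_{w}\frac{\Gamma(1+w)}{\Gamma(1+w-w(\kappa))},
\end{equation}
\emph{where $w$ runs over the tangent weights at $p$.}

The operator $\SS$ and its inverse are Laurent polynomials in $q$, because they are homogeneous before setting $z=1$ and $X$ is Fano. By \eqref{shift}, $\SS$ commutes with $\nabla$. In particular the specializations $\nabla_a$ and $\nabla_{a+\kappa}$ are isomorphic for every $a\in\ft$. A rescaling of $q$ only multiplies each $\Delta_p$ by a constant, which will not matter.

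\subsection{Far walls.}\label{walls}
For a nonzero character $\chi$ define
$$\nu^\chi_p=\#\{w\in\ZZ_{>0}\chi\}-\#\{w\in\ZZ_{<0}\chi\},$$
counting tangent weights at $p$ with multiplicity. We also view $\nu^\chi$ as a diagonal operator on $\VV$.

Write $\chi=d\chi_0$ with $\chi_0$ primitive, and let $0\neq f\in A$. Choose an integer $m>0$ prime to $d$, and a cocharacter $\kappa$ with $\chi(\kappa)>m$, such that $f$ vanishes identically on neither $\{\chi=m\}$ nor $\{\chi=m-\chi(\kappa)\}$. Only finitely many values of $m$ and of $m-\chi(\kappa)$ have to be avoided. We call this a \emph{far wall} for $(\chi,f)$.

Let $\cO\subset K$ be the local ring of $\{\chi=m\}$ and $v$ its valuation. Then $f$ and $\sigma f$ are units of $\cO$. So are $\ell$ and $\sigma\ell$ for every nonzero linear form $\ell$. Hence the matrix of $\SS$ in the basis $(e_p)$ is invertible over $\cO[q^{\pm1}]$.

\begin{lemm}\label{val}
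On a far wall, $v(\Delta_p)=\nu^\chi_p$. Moreover $\sum_p\nu_p^\chi=0$.
\end{lemm}

\begin{proof}
The factor of $\Delta_p$ attached to $w$ is $\prod_{0\leq c<w(\kappa)}(w-c)$ if $w(\kappa)\geq0$, and $\prod_{0<c\leq-w(\kappa)}(w+c)^{-1}$ otherwise. It is a unit unless $w$ is constant and integral on the wall. As $m$ is prime to $d$, this happens only for $w\in\ZZ\chi$. Since $0<m<\chi(\kappa)$, the factor then has valuation $1$ if $w\in\ZZ_{>0}\chi$ and $-1$ if $w\in\ZZ_{<0}\chi$.

The determinant of $\SS$ is a unit of $\cO[q^{\pm1}]$, and its lowest coefficient is $\prod_p\Delta_p$. This gives the second claim.
\end{proof}

\subsection{Lefschetz operators as monodromy.}
The \emph{characteristic} of a nilpotent element is the semisimple element of an $\mathfrak{sl}_2$-triple containing it. Call $\xi\in\ft_\RR$ generic if no tangent weight vanishes on it.

\begin{lemm}\label{lef}
Let $S\subset T$ be a subtorus, $a$ a very general point of its Lie algebra, and $b$ the sum of $a$ and a cocharacter of $T$. The logarithm of the unipotent part of the monodromy of $\nabla_b$ has the Jordan type of $c_1\cup$ on $H^*(X^S)$. For any generic $\xi$, the eigenvalues of its characteristic are the numbers
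$$\sum_{w|_S=1}\operatorname{sign}w(\xi)\qquad(p\in X^T),$$
the sum being over the tangent weights at $p$ that are trivial on $S$.
\end{lemm}

\begin{proof}
We may replace $\nabla_b$ by $\nabla_a$. By localization, the residue of $\nabla_a$ is $c_1\cup$ on $H^*(X^S)$ plus a scalar on each component. No two of these scalars differ by a nonzero integer, which proves the first claim.

By hard Lefschetz, a component $Z$ contributes the eigenvalue $\dim Z-2i$ with multiplicity $b_{2i}(Z)$. By \cite{BB}, $b_{2i}(Z)$ is the number of fixed points of $Z$ with $i$ weights negative on $\xi$.
\end{proof}

\section{Schur powers}

\subsection{The dimension formula.}
Let $X$ realize $S^\pi M_F$, and let $g:S^\pi M_F\to M_X$ be an isomorphism over $K(q)$. Neither connection has a singularity on $\mathbf G_m$, so $g$ is invertible over $A[1/f][q^{\pm1}]$ for some $f$.

By \ref{formal}, $g_0=\Phi_X^{-1}\,g\,S^\pi\Phi_F$ is constant in $q$ and intertwines the residues. In particular $X^T$ is finite. We enlarge $f$ so that the determinant of $g_0$ on each eigenspace of the residue, in the fixed point bases, is a unit of $A[1/f]$. Elements of $\mathfrak{gl}(\VV_F)$ act on $S^\pi\VV_F$ through the Lie algebra.

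\begin{lemm}\label{traces}
For every $\chi$ and every $\mu$, the trace of $\nu^\chi_X$ on the $\mu$-eigenspace of $\VV_X$ equals the trace of $\nu^\chi_F$ on the $\mu$-eigenspace of $S^\pi\VV_F$.
\end{lemm}

\begin{proof}
Take a far wall for $(\chi,f)$. The operator $\gamma=\SS_X\,g\,(S^\pi\SS_F)^{-1}g^{-1}$ is linear and is invertible over $\cO[q^{\pm1}]$. By \eqref{shift} it is conjugate under $\Phi_X$ to
$$\gamma_0=\Delta_X\,\sigma(g_0)\,(S^\pi\Delta_F)^{-1}g_0^{-1}\in GL(\VV_X).$$
So the eigenvalues of $\gamma_0$ and of $\gamma_0^{-1}$ are integral over $\cO$. The operator $\gamma_0$ preserves the $\mu$-eigenspace, and its determinant there is therefore a unit. Now apply Lemma \ref{val}.
\end{proof}

\begin{proof}[Proof of Theorem 1 bis]
Fix $\xi$ generic for $X$ and $F$. For either variety define three diagonal operators by
$$D_p=\sum_ww(\xi),\qquad \nu_p=\sum_w\operatorname{sign}w(\xi),\qquad \Lambda_p=\sum_w\frac1{w(\xi)}.$$
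By M\"obius inversion, the $\nu^\chi$ determine the difference between the multiplicities of $\chi$ and $-\chi$ at each point. So $D$, $\nu$ and $\Lambda$ are linear combinations of the $\nu^\chi$, with coefficients independent of the variety. They are traceless by Lemma \ref{val}.

The Libgober--Wood identity \cite{LW} for $F$ reads
$$3\sum_i(n-2i)^2b_{2i}=nN+2c_1c_{n-1},$$
since $h^{p,q}(F)=0$ for $p\neq q$. By localization, $c_1c_{n-1}=\tr(D\Lambda)$. The same holds for $X$. Thus for both varieties
\begin{equation}\label{quad}
(\text{dimension})\cdot(\text{number of fixed points})=3\tr(\nu^2)-2\tr(D\Lambda).
\end{equation}

Specialize $g$ at a cocharacter $b$ with $f(b)\neq0$, and apply Lemma \ref{lef} to the trivial subtorus. It follows that $\nu_X$ has the same eigenvalues as $\nu_F$ on $S^\pi\VV_F$. The largest one gives $\dim X=\sum\pi_i\nu_i$. By Lemma \ref{traces}, $\tr(D_X\Lambda_X)$ is the trace of $D_F\Lambda_F$ on $S^\pi\VV_F$.

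Finally, for $x,y\in\mathfrak{sl}_N$,
$$\frac{\tr_{S^\pi\CC^N}(xy)}{\dim S^\pi\CC^N}=\frac{C(\pi)}{C(1)}\cdot\frac{\tr_{\CC^N}(xy)}{N}.$$
Comparing \eqref{quad} for $X$ and $F$ gives the second formula.
\end{proof}

\subsection{An inequality for Betti numbers.}

\begin{lemm}\label{betti}
For $0\leq k\leq N$ put $s_k=\nu_1+\dots+\nu_k$. Then
$$s_k\leq n\,\frac{k(N-k)}{N-1},$$
and the inequality is strict if $N>n+1$ and $2\leq k\leq N-2$.
\end{lemm}

\begin{proof}
There is equality for $k=0,1$, and both sides are symmetric under $k\mapsto N-k$. The left side is piecewise linear and the right side is strictly concave. So it suffices to treat the break points $2\leq k\leq N/2$. At such a point, $k$ is the number of $\nu_i$ exceeding some integer $c\geq0$ with $c\not\equiv n\pmod 2$.

Decompose $H^*(F)$ into Lefschetz strings. One has length $L_0=n+1$, and the others have lengths $L_i\leq n-1$, all of the same parity. Strings with $L_i<c$ contribute neither to $k$ nor to $s_k$. Discarding one strictly decreases the right side, because $k\geq2$. We may therefore assume that all $L_i\geq c$.

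Put $x_i=(L_i-c)/2$ and $y_i=(L_i+c)/2$. Then $k=\sum x_i$, $N-k=\sum y_i$ and $s_k=\sum x_iy_i$. With $d_l=(n+1-L_l)/2\geq1$, expansion gives
\begin{align*}
nk(N-k)-(N-1)s_k={}&\sum_{1\leq i<l}\Big(n-\frac{L_i+L_l}2\Big)(x_iy_l+x_ly_i)\\
&+\sum_{l\geq1}\big(2(2d_l-1)x_ly_l+d_l(d_l-1)L_l\big).
\end{align*}
All terms are nonnegative. If there is more than one string and the second sum vanishes, then $d_l=1$ and $x_l=0$ for all $l\geq1$. This gives $k=x_0=x_l+d_l=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schur}]
Write $\pi=\sum m_k\omega_k$ in terms of fundamental weights. We have $C(\omega_k)/C(1)=k(N-k)/(N-1)$. Since all $(\omega_j,\omega_k)$ are positive, $C(\pi)\geq\sum m_kC(\omega_k)$, with equality only if $\sum m_k=1$. Hence
$$\sum_i\pi_i\nu_i=\sum_km_ks_k\leq n\sum_km_k\frac{C(\omega_k)}{C(1)}\leq n\frac{C(\pi)}{C(1)}.$$
If $S^\pi M_F$ is effective, Theorem 1 bis forces equality throughout. So $\pi=(1^k)$, and $N=n+1$ by Lemma \ref{betti}. For $F=\PP^n$, columns are realized by Grassmannians \cite{LT}.
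\end{proof}

\section{Roots of the quantum Galois group}

\subsection{The Galois algebra.}\label{galois}
Let $T$ act effectively on $X$. Under $\Phi$, a subconnection of a tensor construction on $M_X\otimes\overline K(q)$ becomes $W\otimes\overline K((q))$. Here $W$ is a residue-stable subspace of the same construction on $\VV\otimes\overline K$. The group $\cG_X$ is the common stabilizer of these subspaces.

It contains the local Galois group at $q=0$. This local group is connected: it is generated by the torus acting through the characters $\mu_Z$ and by the one-parameter group of the nilpotent part of the residue. As $c_1$ is ample and the action is effective, the differences of the $\mu_Z$ span $\ft^*$. So $\operatorname{rank}\cG_X\geq\dim T$.

The component group of $\cG_X$ defines a finite \'etale cover of $\mathbf G_m$. Such a cover is totally ramified at $0$, so its group is a quotient of the local group. Hence $\cG_X$ is connected.

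The family of subspaces $W$ is stable under $\operatorname{Gal}(\overline K/K)$. So the Lie algebra of $\cG_X$ comes from a subalgebra $\fg\subset\End_K(\VV)$. The space $\Phi\,\fg((q))\,\Phi^{-1}$ comes from a subconnection of $\End M_X$ over $K(q)$; compare \cite{Ka}.

\emph{From now until the end of Section \ref{recognition} we assume the hypotheses of Theorem \ref{converse}.} Then $\fg$ is reductive and absolutely irreducible on $\VV$, and $\ft\otimes K$ is a split Cartan subalgebra. The nilpotent part of the residue lies in $\fg$ and commutes with $\ft$, so it vanishes. Thus $X^T$ is finite.

No nonzero element of $\ft$ acts by a scalar, so $\fg$ is semisimple. Let $R\subset\ft^*$ be its root system and $(E_\alpha)$ the root vectors of a Chevalley basis. The weights of $\VV$ are the $\mu_p$. Since $\SS$ permutes subconnections, \eqref{shift} shows that
\begin{equation}\label{norm}
\Delta\,\sigma(E_\beta)\,\Delta^{-1}\in K^*E_\beta\qquad(\beta\in R).
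\end{equation}

\begin{lemm}\label{gauge}
There are a ring $B=A[1/f]$ and a matrix $g\equiv1\pmod q$ with entries in $B[[q]]$ such that every nonzero entry of every $E_\alpha$ is a unit of $B$, and
$$g^{-1}\nabla g=q\partial_q+D+\sum_{j\geq1}q^jA_j,$$
with $A_j$ in the $B$-span of the Chevalley basis.
\end{lemm}

\begin{proof}
Let $P_0$ be the projector of $\End\VV$ onto $\fg$ defined by the trace form, and let $P$ be its conjugate under $\Phi$. Then $P$ is rational in $q$ and regular at $0$. So all its Taylor coefficients lie in one ring $B$ of the stated form. Enlarge $B$ so that the linear map $Y\mapsto[\operatorname{ad}Y,P_0]$ has a section over its image which is defined over $B$.

Suppose $P\equiv P_0+q^jP_j\pmod{q^{j+1}}$. Since $P$ is a $K[[q]]$-point of the smooth orbit of $P_0$, the term $P_j$ is tangent to this orbit. So it is removed by a gauge transformation $1+q^jY$ with $Y$ defined over $B$. Iterating, we reach $P=P_0$.

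The connection matrix then normalizes $\fg$, hence lies in $\fg\oplus K$. A scalar gauge removes the scalar part. The remaining conditions hold after one further enlargement of $B$, independent of $j$.
\end{proof}

\subsection{Tangent weights and coroots.}

\begin{prop}\label{coroot}
For every nonzero character $\chi$, either $\nu^\chi=0$, or there is a root $\alpha\in\RR_{>0}\chi$ such that $\nu_p^\chi=\la\mu_p,\alpha^\vee\ra$ for all $p$.
\end{prop}

\begin{proof}
Take a far wall for $(\chi,f)$, with $f$ as in Lemma \ref{gauge}. A term $q^jE_\beta$ of the connection can be removed by a gauge $\exp(c\,q^jE_\beta)$ with $c\in\cO$, provided $j+\beta$ is a unit of $\cO$. Terms in $q^j\ft$ can always be removed. Proceed by increasing $j$.

The form $j+\beta$ fails to be a unit only if $\beta=-(j/m)\chi$. So at most one term survives, a multiple of $q^jE_{-\alpha}$ with $\alpha$ the root in $\RR_{>0}\chi$. It is removed at the cost of a simple pole. By uniqueness of $\Phi$,
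$$\Phi=h_1u,\qquad h_1\in GL_N(\cO[[q]]),\qquad u=\exp(c\,q^jE_{-\alpha}),\qquad v(c)\geq-1,$$
where now $N=\dim\VV$, and $u=1$ if no term survives.

On the second hyperplane $\chi$ is negative. The same argument there gives $\sigma(\Phi)=h_2u'$, with $h_2\in GL_N(\cO[[q]])$ and $u'=\exp(c'q^{j'}\sigma E_\alpha)$. By \eqref{shift},
\begin{equation}\label{gauss}
u\,q^{-D(\kappa)}\Delta\,u'^{-1}\in GL_N(\cO((q))).
\end{equation}
If $\RR_{>0}\chi$ contains no root, then $u=u'=1$ and $\nu^\chi=0$ by Lemma \ref{val}. Suppose that it contains the root $\alpha$, and put $e=\max(0,-v(c))\in\{0,1\}$.

Call $p$ a top point if $\mu_p+\alpha$ is not a weight. Then $u'$ fixes $e_p$, and the corresponding column of \eqref{gauss} is
$$q^{-\mu_p(\kappa)}\Delta_p\sum_{i=0}^{\la\mu_p,\alpha^\vee\ra}\frac{c^iq^{ij}}{i!}E_{-\alpha}^ie_p.$$
Each $E^i_{-\alpha}e_p$ in this sum is nonzero modulo the maximal ideal of $\cO$, because the $\mathfrak{sl}_2$-relations hold there. The column has valuation $0$. Hence $\nu^\chi_p=e\la\mu_p,\alpha^\vee\ra$ at every top point.

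Taking valuations in \eqref{norm} shows that $[\nu^\chi,E_\beta]$ is a multiple of $E_\beta$ for every $\beta$. So $\nu^\chi$ normalizes $\fg$ and commutes with $\ft$. It is traceless, so it lies in $\ft$.

Thus $\nu^\chi-e\alpha^\vee$ is a linear function of the weight which vanishes at the top of every $\alpha$-string. Its values on the weights all have the same sign and add up to zero. So it vanishes.
\end{proof}

Let $R'\subset R$ be the set of roots proportional to some tangent weight.

\begin{prop}\label{semifree}
Every tangent weight is proportional to a root. For $\alpha\in R'$ there is a character $\chi_\alpha\in\RR_{>0}\alpha$ such that all tangent weights proportional to $\alpha$ equal $\pm\chi_\alpha$. If $k_\alpha(p)$ is their number at $p$, then
$$\nu_p^{\chi_\alpha}=\la\mu_p,\alpha^\vee\ra,\qquad \sum_p\la\mu_p,\alpha^\vee\ra^2=\sum_pk_\alpha(p).$$
\end{prop}

\begin{proof}
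Suppose that $\chi$ or $-\chi$ is a tangent weight, and write $\chi=d\chi_0$ with $\chi_0$ primitive and $d>0$. Some component of $X^{\ker\chi}$ has positive dimension. It has a source, that is, a fixed point where all its weights are positive multiples of $\chi$. Hence $\nu^\chi\neq0$, and likewise $\nu^{\chi_0}\neq0$. By Proposition \ref{coroot}, both are given by the same coroot $\alpha^\vee$.

At the source $y$ of any component $Y$ of $X^{\ker\chi_0}$ we get $\dim Y=\nu_y^{\chi_0}=\nu_y^\chi$. So $\ker\chi$ acts trivially on $T_yY$, hence on $Y$. Thus $\chi$ divides every tangent weight proportional to it. As $\chi$ was arbitrary, these weights agree up to sign.

Let $s=\dim Y$, and let $N_i$ be the number of fixed points of $Y$ with $i$ negative weights. Localization of $c_1(Y)^j$ gives $\sum_i(-1)^iN_i(s-2i)^j=0$ for $j<s$. Since $N_0=1$, we find $N_i=\binom si$, as in \cite{TW}. Therefore $\sum_iN_i(s-2i)^2=s\sum_iN_i$. Summing over $Y$ gives the last formula.
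\end{proof}

\subsection{All roots occur.}

\begin{lemm}\label{allroots}
We have $R'=R$.
\end{lemm}

\begin{proof}
Any two fixed points are joined by a chain of invariant curves. Along each curve $\mu_p$ changes by an element of the root lattice proportional to a root in $R'$. Hence $R'$ generates the root lattice. A closed symmetric set of roots contains every root in the lattice it generates \cite[VI, \S1.7]{Bo}. So it suffices to show that $R'$ is closed.

Suppose that $\alpha,\beta\in R'$ and $\alpha+\beta\in R\setminus R'$. Let $\Psi$ be the set of roots in the plane of $\alpha$ and $\beta$. It is an irreducible root system of rank two. Put $\Psi'=\Psi\cap R'$.

Apply Lemma \ref{lef} to the subtorus with Lie algebra $\Psi^\perp$, choosing $b$ with $f(b)\neq0$. Only roots in $\Psi$ are integral at $b$. Removing nonresonant terms in Lemma \ref{gauge}, we see that the logarithm of the unipotent monodromy is conjugate to a nilpotent element of the simple algebra with root system $\Psi$.

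Its characteristic has the same eigenvalues on $\VV$ as $\eta=\sum_{\gamma\in\Psi',\,\gamma(\xi)>0}\gamma^\vee$, for every generic $\xi$. Comparing traces of squares, we find that it has the same length as $\eta$. In particular this length is independent of $\xi$.

Let $\xi$ cross the wall of $\gamma\in\Psi'$. It follows that $\gamma^\vee$ is orthogonal to the sum of the coroots of $\Psi'$ lying on one side of the line it spans. By inspection of $A_2$, $B_2$ and $G_2$, the only non-closed sets $\Psi'$ with this property are the short roots of $B_2$ and the short roots of $G_2$.

Normalize short coroots to have squared length $1$. Then $|\eta|^2$ is $4$ in the first case and $12$ in the second. But the squared lengths of the nonzero characteristics are $1,2,10$ in $B_2$ and $1,3,4,28$ in $G_2$. This is a contradiction.
\end{proof}

\section{The representation is minuscule}

Let $\lambda$ be the highest weight of $\VV$ and $p_\lambda$ the corresponding fixed point. For $\alpha>0$, no weight of $\VV$ lies in $\lambda+\RR_{>0}\alpha$. So $p_\lambda$ is the source of its component in the direction $\alpha$, and $k_\alpha(p_\lambda)=\la\lambda,\alpha^\vee\ra$. Hence $\dim X=\la\lambda,2\rho^\vee\ra$. Summing Proposition \ref{semifree} over the positive roots gives
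\begin{equation}\label{variance}
\la\lambda,2\rho^\vee\ra=\frac1N\sum_p\sum_{\alpha>0}\la\mu_p,\alpha^\vee\ra^2.
\end{equation}

On a simple factor with Coxeter number $h$, use the invariant form
$$(x,y)=\sum_{\alpha>0}\la x,\alpha^\vee\ra\la y,\alpha^\vee\ra.$$
By the Casimir formula, the mean of $(\mu,\mu)$ over the weights of $V_\lambda$ is $(\lambda,\lambda+2\rho)/(h+1)$. Put
$$\epsilon(\lambda)=(\lambda,\lambda+2\rho)-(h+1)\la\lambda,2\rho^\vee\ra.$$
Then \eqref{variance} says that the sum of the numbers $\epsilon/(h+1)$ over the simple factors of $\fg$ is zero. Part (1) of Theorem \ref{converse} therefore follows from the next lemma.

\begin{lemm}
For a nonzero dominant weight $\lambda$ of a simple Lie algebra, $\epsilon(\lambda)\geq0$, with equality if and only if $\lambda$ is minuscule.
\end{lemm}

\subsection{Types $A$, $D$ and $E$.}
Here $(\lambda,2\rho)=h\la\lambda,2\rho^\vee\ra$, so
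$$\epsilon(\lambda)=\sum_{\alpha>0}\la\lambda,\alpha^\vee\ra\big(\la\lambda,\alpha^\vee\ra-1\big).$$
This is nonnegative, and it vanishes exactly for minuscule weights.

\subsection{Types $B$ and $C$.}
Use the standard coordinates $\lambda_1\geq\dots\geq\lambda_\ell\geq0$. In type $B_\ell$,
$$\epsilon(\lambda)=2\sum_i\lambda_i\big((\ell+1)\lambda_i-i\big).$$
This is positive for integral $\lambda\neq0$. It vanishes at $(\frac12,\dots,\frac12)$, and it is strictly increasing in each $\lambda_i\geq\frac12$. In type $C_\ell$,
$$\epsilon(\lambda)=\sum_i\lambda_i\big((2\ell-1)(\lambda_i-1)+4(i-1)\big).$$
This is nonnegative and vanishes only at $(1,0,\dots,0)$.

\subsection{Types $F$ and $G$.}
In the standard coordinates for $F_4$ we have $2\rho=(11,5,3,1)$ and $2\rho^\vee=(16,6,4,2)$. Thus
$$\epsilon(\lambda)=18|\lambda|^2+\lambda\cdot(-10,12,2,-8).$$
This is positive, since $|\lambda|\geq1$ and the last vector has squared length $312<18^2$. For $G_2$ and $\lambda=x\omega_1+y\omega_2$, with $\omega_1$ short,
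$$\epsilon(\lambda)=8x^2+24xy+24y^2-2x+2y>0.$$
This proves the lemma. \qed

\section{Recognition of the variety}\label{recognition}

\subsection{The fixed point data.}
The fixed points are now indexed by the weights $\mu\in W\lambda$. Each component $Y$ in Proposition \ref{semifree} has dimension at most one, as one sees at its source. So the tangent weights at $\mu$ are the $\chi_\alpha$ with $\la\mu,\alpha^\vee\ra=1$, each occurring once. Write $\chi_\alpha=\alpha/m_\alpha$. Then $m_\alpha=m_{-\alpha}$ is the anticanonical degree of the invariant curves in the direction $\alpha$.

On such a curve $T_X$ splits equivariantly into line bundles. So the weights at its two ends agree modulo $\ZZ\chi_\alpha$, after reordering. We apply this to the weights lying in the plane of an irreducible rank two subsystem.

In type $A_2$ the relevant weights form a triangle, and we get $m_\beta=m_{\beta-\alpha}$. So $m$ is constant on the subsystem.

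In type $C_2$, with roots $\pm\varepsilon_1\pm\varepsilon_2$ and $\pm2\varepsilon_i$, the weights project to $\pm\varepsilon_i$. The curve from $\varepsilon_1$ to $-\varepsilon_1$ shows that $m$ takes a single value $m_s$ on the short roots, and that $m_s$ divides $m_{2\varepsilon_1}$. The curve from $\varepsilon_1$ to $\varepsilon_2$ shows that $m$ takes a single value $m_l$ on the long roots, and that $m_l$ divides $2m_s$.

Hence $m$ is $W$-invariant. On each simple factor, the $\chi_\alpha$ form a root system homothetic to that of the factor or to its dual. The tangent weights generate the character lattice of $T$. Therefore $X$ has the same fixed points and tangent weights as a product $Y$ of Hermitian symmetric spaces, each of one of the following kinds:
\begin{enumerate}
\item[(a)] a cominuscule variety with a maximal torus of its adjoint group;
\item[(b)] $\PP^{2\ell-1}$ with the torus of $PSp_{2\ell}$;
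\item[(c)] $OG(\ell,2\ell+1)$ with the torus of $SO_{2\ell+1}$, for $\ell\geq3$.
\end{enumerate}

\subsection{Vector fields.}
By localization, $T_X$ and $T_Y$ have the same equivariant Euler characteristic. We have $H^i(X,T_X)=0$ for $i\geq2$ by Akizuki--Nakano, and $H^i(Y,T_Y)=0$ for $i\geq1$ by Bott's theorem. So every weight has multiplicity in $\fa=H^0(X,T_X)$ at least as large as in $H^0(Y,T_Y)$.

Let $w$ be a tangent weight at a fixed point $p$. We claim that some vector field of weight $w$ does not vanish at $p$. Choose formal coordinates $z_u$ at $p$ linearizing $T$, with $\partial_u$ of weight $u$. A monomial field $z_{u_1}\cdots z_{u_j}\partial_u$ has weight $w$ when $u=w+u_1+\dots+u_j$. The tangent weights from each factor lie in an open half-space, so only the factor of $w$ can be involved.

In case (a), the tangent weights lie in an affine hyperplane not containing $0$. So the only monomial is $\partial_w$, and the claim holds.

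In case (b), the tangent weights are $\varepsilon_1\pm\varepsilon_j$ and $2\varepsilon_1$. For $w=2\varepsilon_1$ the only monomial is $\partial_w$. For $w=\varepsilon_1\pm\varepsilon_j$ there are two monomials, and $w$ has multiplicity $2$ in $\mathfrak{sl}_{2\ell}$. So the claim holds again.

In case (c), the tangent weights are $\varepsilon_i$ and $\varepsilon_i+\varepsilon_j$. For $w=\varepsilon_i+\varepsilon_j$ the only monomial is $\partial_w$. A field of weight $\varepsilon_i$ has the form
$$c\,\partial_{\varepsilon_i}+\sum_{j\neq i}c_jz_{\varepsilon_j}\partial_{\varepsilon_i+\varepsilon_j}.$$
Such fields form a space of dimension at least $2$, the multiplicity of $\varepsilon_i$ in $\mathfrak{so}_{2\ell+2}$. It suffices to show that when $c=0$, the vanishing of one $c_j$ forces that of every $c_k$.

Let $Z$ be the component through $p$ of the fixed locus of the subtorus defined by $\varepsilon_i,\varepsilon_j,\varepsilon_k$. The field is tangent to $Z$, and $Z$ has the fixed point data of $OG(3,7)$. By \cite{BB}, $H_2(Z,\ZZ)$ is generated by one invariant curve, which has anticanonical degree $6=\dim Z$. So $Z$ is a quadric \cite{KO}.

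The torus acts on the ambient $\CC^8$ with the eight spin weights, and so $Z\simeq OG(4,8)$ equivariantly. Its fields of weight $\varepsilon_i$ are spanned by two root vectors of $\mathfrak{so}_8$. One is nonzero at $p$. The other vanishes at $p$ and has $c_jc_k\neq0$. This proves the claim.

\subsection{End of the proof of Theorem \ref{converse} (2).}
The locus where $\fa$ does not span $T_X$ is closed, $T$-invariant and without fixed points. So it is empty, and $X$ is a rational homogeneous space. Then $H^1(X,T_X)=0$, and the semisimple algebra $\fa$ has the same $T$-character as $H^0(Y,T_Y)$.

As $X^T$ is finite, the centralizer of $T$ in $\fa$ is a Cartan subalgebra. Weight spaces belonging to different factors of $Y$ commute. So $\fa$ and $X$ split accordingly, and we may assume that $Y$ has one factor. Then $b_2(X)=1$, so $\fa$ is simple. It has the rank and the dimension of $H^0(Y,T_Y)$, and $X$ has the index of $Y$.

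In case (a), $T$ is a maximal torus, and the roots and tangent weights agree with those of $Y$. In case (b), $X$ has dimension $2\ell-1$ and index $2\ell$, so it is a projective space. In case (c), the rank and the dimension force $\fa=\mathfrak{so}_{2\ell+2}$. The index $2\ell$ leaves only the quadric and the spinor variety, and the dimension of $X$ selects the latter. In all cases $X\simeq Y$. \qed

\section{An application: Frenkel--Gross connections}

\begin{lemm}\label{full}
The Galois algebra of $\cK_V$ is $\fg$.
\end{lemm}

\begin{proof}
Consider the connection $Q\partial_Q+a+x_Q$, with $Q=q^h$. Its Galois group $\cG$ is contained in the image of $G$. The argument of \ref{galois} shows that $\cG$ is connected and contains a maximal torus. In particular it does not change when we pass from $Q$ to $q$.

At infinity the term $a$ does not affect the leading term of the connection. So, as in \cite{FG}, the exponential torus is centralized exactly by a maximal torus, which the formal monodromy normalizes and on which it acts as a Coxeter element. This maximal torus lies in $\cG$.

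The root system of the reductive quotient of $\cG$ is thus a closed subsystem of that of $\fg$, whose Weyl group contains a Coxeter element. That element has the eigenvalue $e^{2\pi i/h}$. So some component of the subsystem has Coxeter number at least $h$ \cite{Sp}.

Choose compatible positive roots. The highest root of that component has height at least $h-1$ in terms of the component's simple roots. Hence it is the highest root of $\fg$, and those simple roots are all the simple roots of $\fg$. So the subsystem is the whole root system.
\end{proof}

Together with \cite{LT}, this proves the last assertion of Theorem \ref{converse}.

Now let $X$ realize $\cK_V$. The exponents at $q=0$ span $\ft^*$, so the torus acts on $X$ with finite kernel, and we may assume that it acts effectively. By Lemma \ref{full}, Theorem \ref{converse} applies, and $V$ is minuscule. If $\fg$ is simply laced, the variety $Y$ of Section \ref{recognition} is the flag variety attached to $V$, and $X\simeq Y$. This proves Corollary \ref{fg}. \qed

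\end{document}
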